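\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\cross}{\mathrm{cr}}
\newenvironment{pf}[1][Proof]
 {\par\smallskip\noindent{\bf #1:} }{\ $\Diamond$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}}

\title{Totally Twisted Khovanov Homology in Region Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent The complex which defines M. Khovanov's link homology \cite{Kho} has a
summand for every resolution of a diagram. A. Champanerkar \& I. Kofman \cite{CK}
and S. Wehrli \cite{Weh} showed that the spanning trees of a Tait graph suffice as
generators, but did not obtain a formula for the differential. L. Roberts
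\cite{Rob} found a spanning tree complex which does have one. He gave each face of
the diagram a formal area, used the areas to twist the reduced Khovanov
differential in characteristic 2, and proved that the resulting homology is a link
invariant. His proof follows the areas enclosed by circles through each
Reidemeister move, with cases according to how the circles close up and nest. The
shortest earlier proof we know is T. Jaeger's \cite{Jae}. It converts areas into
weights on edges, slides the weights past crossings until they are clear of the
move, and then appeals to the invariance of D. Bar-Natan's tangle complex in a
category of dotted cobordisms \cite{Bar2}. For knots it also identifies Roberts'
invariant with $\delta$-graded reduced Khovanov homology, which we do not reprove.
A. Manion \cite{Man} lifted the construction to the integers, and D. Kriz \&
I. Kriz \cite{KK} proved invariance for a multiplicative analogue by calculating
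directly with trees.

\medskip
\noindent Here we prove Roberts' theorem from Reidemeister's theorem alone. The
idea is to attach variables to the \emph{regions} of a resolution instead of its
circles. The twisting is then multiplication by one element, given by the same
expression in every resolution, and each saddle map is determined by its value on
$1$. In the Reidemeister moves we never need to know how the circles close up or
nest, and a single cancellation handles both the second move and the third. There
is no sliding of weights and no cobordism category. Nor is the invariance of
Khovanov homology assumed: its reduced, $\delta$-graded, mod 2 form is the case
where all areas vanish. Changing the marked point becomes a linear substitution.
This works over the polynomial ring as well, a case left open in the 2011 version
of \cite{Rob}. Section \ref{sec:const} gives the definitions and statements, and
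the remaining three sections give the proofs.

\head{Acknowledgments} The complexes, the plan of passing through the twisted
complex to reach the trees, and the correction terms in the Reidemeister moves are
due to Roberts, who credits the idea of twisting to P. Ozsv\'ath and Z. Szab\'o.
The pattern of cancellation, including the use of the second move inside the
third, comes from \cite{Kho}, \cite{Bar1}, \cite{Bar2}. Writing saddles as quotient
and multiplication maps of exterior algebras comes from odd Khovanov homology
\cite{ORS} (see also \cite{Blo}), as does the untwisted form of our argument for
the marked point. Our point masses are modeled on Jaeger's weighted markings, and
normalizing the total black and white areas parallels \cite{KK}.

\section{The construction}\label{sec:const}

\subsection{Preliminaries}
Let $L\subset S^2$ be a diagram of an oriented link $\mathcal L$, with a marked
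point $p\in L$ which is not a crossing. Write $\cross(L)$ for the set of crossings
and $n_+(L)$ for the number of positive ones. The \emph{faces} of $L$ are the
components of the complement of the projection, and we give them a checkerboard
coloring. Rings are commutative of characteristic 2, and differentials raise the
grading by $2$.

Braid words are read upward. By Reidemeister's theorem, any two diagrams of
$\mathcal L$ are related by isotopies of $S^2$ and the following \emph{moves} and
their inverses, with any orientations on the strands: removing a kink, removing
$\sigma_1\sigma_1^{-1}$, and replacing $\sigma_1\sigma_2\sigma_1$ by
$\sigma_2\sigma_1\sigma_2$. (The mirror image of the third move follows from the
second and third.)

\subsection{Resolutions}
The $0$-smoothing of the positive generator $\sigma_i$ is the identity tangle $1$,
and its $1$-smoothing is the cap and cup $e_i$. This fixes the two smoothings of
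any crossing, independently of orientations. For $S\subset\cross(L)$, the
resolution $L_S$ has the $1$-smoothing at the crossings in $S$ and the
$0$-smoothing elsewhere. Its \emph{regions} are the components of
$S^2\setminus L_S$. Each region is made of faces of one color, and there is one
more region than there are circles. The two faces, or the two regions, which abut
$p$ are called \emph{roots}.

\subsection{Formal areas}
\begin{defn}
A \emph{weighting} of $L$ over a ring $R$ is a finite set of points $q$ in the
faces, with masses $m_q\in R$. The \emph{area} $[X]$ of a face or region $X$ is the
total mass in it. The weighting is \emph{generic} if $R$ is a polynomial ring over
$\F_2$ and the areas of the non-root faces are linearly independent linear forms.
\end{defn}

\noindent Roberts' weighting gives each face $f$ its own variable $x_f$ as area.
It is defined over $\mathbb P_L=\F_2[x_f]$, whose field of fractions we denote by
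$\F_L$.

\subsection{Algebras associated to resolutions}
For a resolution $Z$, take one variable $\xi_\rho$ for each region $\rho$ and put
\[
A(Z)=R[\xi_\rho]\,\big/\,\big(\xi_\rho^2\text{ for all }\rho,\ \
\xi_\rho\text{ for the two roots}\big).
\]
If $q$ is a point or a face, $\xi_q$ denotes the variable of the region containing
it. Thus the same symbol $\xi_q$ acts on every $A(Z)$.

Let $Z'$ be obtained from $Z$ by changing one smoothing, in either direction. Name
the faces around that crossing $f,g,f',g'$ in cyclic order, so that the old
smoothing joins $f$ to $f'$ and the new one joins $g$ to $g'$. By the Jordan curve
theorem there are two possibilities.
\begin{enumerate}
\item[] \emph{Merge.} Two circles become one, and the two regions containing $g$
and $g'$ are united.
\item[] \emph{Split.} One circle becomes two, and one region is cut into two,
containing $f$ and $f'$ respectively.
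\end{enumerate}
In either case nothing else changes in the way the faces are grouped into regions.

\begin{defn}
The \emph{saddle map} $s:A(Z)\to A(Z')$ is the $R$-linear map which commutes with
every $\xi_q$ and has $s(1)=1$ for a merge, and $s(1)=\xi_f+\xi_{f'}$ for a split.
\end{defn}

\noindent For a merge this is a quotient map. For a split it is well defined
because $A(Z)=A(Z')/(\xi_f+\xi_{f'})$ and $(\xi_f+\xi_{f'})^2=0$.

\subsection{The totally twisted complex}
\begin{defn}
For a weighted diagram put
\[
C(L,p)=\bigoplus_{S\subset\cross(L)}A(L_S),\qquad
d=\omega+\sum_{c\in\cross(L)}s_c,\qquad \omega=\sum_q m_q\xi_q .
\]
Here $s_c$ is the saddle map $A(L_S)\to A(L_{S\cup c})$ if $c\notin S$, and is zero
otherwise. If $L_S$ has $k+1$ circles, a monomial of degree $j$ in $A(L_S)$ has
grading $|S|-k+2j-n_+(L)$.
\end{defn}

\noindent Each term of $d$ raises the grading by $2$. In section \ref{sec:saddle}
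we check that $d^2=0$.

\head{Comment} For Roberts' weighting this is his totally twisted Khovanov complex,
although the proof of Theorem \ref{thm:main} does not use that fact. To see it,
give a circle $\gamma$ the variable $X_\gamma=\xi_\rho+\xi_{\rho'}$, where $\rho$
and $\rho'$ are the regions on its two sides. The marked circle gets $0$. With
$v_+=1$ and $v_-=X_\gamma$, the saddle maps become Khovanov's multiplication and
comultiplication. Moreover $\xi_\rho$ is the sum of the $X_\gamma$ over the circles
separating $\rho$ from $p$. Hence the coefficient of $X_\gamma$ in $\omega$ is the
area which $\gamma$ cuts off from $p$.

\subsection{Invariance}
The following is proved in section \ref{sec:inv}.

\begin{theorem}\label{thm:twisted}
Suppose that $(L,p)$ and $(L',p')$ differ by the position of the marked point, or
by one move in a disc which misses it. Then they have generic weightings, over a
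common ring, for which $C(L,p)$ and $C(L',p')$ are chain homotopy equivalent.
\end{theorem}

\noindent A generic weighting merely substitutes independent linear forms for the
variables which occur in Roberts' complex. So, in his terminology, the stable chain
homotopy type over $\mathbb P_L$ is preserved by the moves and by changes of marked
point.

\subsection{The spanning tree complex}
Let $O(L)$ be the set of $T\subset\cross(L)$ for which $L_T$ is a single circle.
These correspond to the spanning trees of a Tait graph when the projection is
connected, and there are none otherwise. If $T\in O(L)$ and $c\notin T$, then
$L_{T\cup c}$ has two circles and so exactly one non-root region. This region,
$B(T,c)$, is the disc which the unmarked circle cuts off from $p$.

\begin{defn}[Roberts]
Give $L$ Roberts' weighting. Then $\CT(L,p)$ is the $\F_L$-vector space with basis
$O(L)$, where $T$ has grading $|T|-n_+(L)$, equipped with the map
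\begin{equation}\label{eq:tree}
\partial T=\sum_{T'=T\sqcup\{c_1,c_2\}\in O(L)}
\left(\frac1{[B(T,c_1)]}+\frac1{[B(T,c_2)]}\right)T'.
\end{equation}
\end{defn}

\noindent{\bf Example:} Lay one circle over another so that they cross twice. Put
$p$ on the outer edge of one crescent, and let the other crescent and the lens have
areas $x$ and $y$. Then $O(L)=\{\emptyset,\cross(L)\}$, the map $\partial$ is
multiplication by $1/x+1/y$, and the homology vanishes.

\begin{theorem}\label{thm:tree}
We have $\partial^2=0$. For any generic weighting, over a ring $R$ with field of
fractions $F$, and for every $i$,
\[
\dim_{\F_L}H_i\big(\CT(L,p)\big)=\dim_F H_i\big(C(L,p)\otimes_R F\big).
\]
\end{theorem}

\noindent This is proved in section \ref{sec:tree}. Graded vector spaces over two
fields of rational functions over $\F_2$ are \emph{stably isomorphic} if they
become isomorphic after both sets of variables are embedded linearly in a larger
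one. Equivalently, they have the same dimension in each grading. The main theorem
of \cite{Rob} now follows.

\begin{theorem}\label{thm:main}
The stable isomorphism class of the graded vector space $H_*(\CT(L,p))$ depends
only on the oriented link $\mathcal L$.
\end{theorem}

\begin{pf}
Connect two diagrams of $\mathcal L$ by isotopies and moves, taking the marked
point out of the relevant disc before each move. Isotopies do not change the
complex. By Theorems \ref{thm:twisted} and \ref{thm:tree}, the other steps do not
change the dimension of any $H_i(\CT(L,p))$.
\end{pf}

\section{The saddle maps}\label{sec:saddle}

\begin{lemma}\label{lem:saddle}\
\begin{enumerate}
\item If the smoothings at two crossings are changed, the composite of the saddle
maps does not depend on the order.
\item A saddle map followed by its reverse is multiplication by $\xi_g+\xi_{g'}$,
where $g$ and $g'$ are the faces joined by the intermediate smoothing.
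\end{enumerate}
\end{lemma}

\begin{pf}
All these maps commute with the $\xi_q$, so it is enough to compare values on $1$.
In (2), a merge followed by a split gives $\xi_g+\xi_{g'}$. A split followed by a
merge gives $\xi_f+\xi_{f'}=0$, and in that case $\xi_g+\xi_{g'}=0$ too.

In (1), let the two changes lead from $Z$ to $Z''$, and let $\eta_1,\eta_2$ be the
sums $\xi_f+\xi_{f'}$ at the two crossings. By counting circles, both orders
contain the same number of splits. With no split the value is $1$, and with two it
is $\eta_1\eta_2$. With one split the value is some $\eta_i$. In the $\F_2$-vector
space with one basis element $\xi_f$ for each face, let $J(Z)$ be spanned by the
sums of two faces lying in the same region of $Z$. Then $\eta_i\in J(Z)$. The merge
enlarges $J$, and the split replaces $J$ by a complement of $\langle\eta_i\rangle$
in it. So, whichever comes first,
\[
J(Z)+J(Z'')=J(Z'')+\langle\eta_i\rangle .
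\]
Over $\F_2$ this determines $\eta_i$ modulo $J(Z'')$, and hence in $A(Z'')$.
\end{pf}

\noindent Since $\omega^2=0$ and $\omega$ commutes with the saddle maps, part (1)
gives $d^2=0$.

\section{Invariance for the totally twisted complex}\label{sec:inv}

\noindent We now prove Theorem \ref{thm:twisted}.

\subsection{Changing the marked point}\label{sec:point}
Let $R$ be the quotient of $\mathbb P_L$ by the sum of the black variables and the
sum of the white variables, and give $f$ the area $x_f$. Omitting any one black and
any one white variable leaves free generators of $R$, so this weighting is generic
for both $p$ and $p'$.

For a point or face $q$, let $\bar q$ be the face abutting $p$ which has the same
color. On each summand define an algebra map $\phi:C(L,p)\to C(L,p')$ by
$\phi(\xi_q)=\xi_q+\xi_{\bar q}$. It is well defined because it kills the roots for
$p$, and its inverse is defined in the same way from $p'$. It preserves each sum
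$\xi_f+\xi_{f'}$ of faces of one color, so it commutes with the saddle maps. It
preserves $\omega$ because the total area of each color is zero. Thus $\phi$ is an
isomorphism of complexes.

\subsection{Preliminaries for the Reidemeister moves}
Let a move change $L$ to $L'$ inside a disc $\Delta$ missing $p$, and let
$\tau\subset\Delta$ be the monogon, bigon or triangle of $L$. Put a variable mass
$t$ in $\tau$, and a separate variable mass in each component of
$S^2\setminus(\Delta\cup L)$. Call the latter the \emph{outer} masses. Give $L'$
the outer masses too, and in the third move also put $t$ in its triangle. Every
face other than these small ones contains an outer mass, so both weightings are
generic. \emph{They remain generic if $t$ is added to some of the outer masses},
since that is an invertible linear substitution.

The strands cut $\partial\Delta$ into \emph{sectors}. For a sector $\alpha$ write
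$\xi_\alpha$ for the variable of the adjacent outer mass. For a crossingless tangle
$N$ in $\Delta$, let $C(N)$ be the sum of the algebras $A(Z)$, where $Z$ is $N$
inside $\Delta$ and any resolution of $L$ outside. Let $D$ be the part of $d$
coming from the outer masses and the crossings outside $\Delta$. Adding $t$ to the
mass at $\alpha$ replaces $D$ by $D+t\xi_\alpha$.

If $N$ has no closed component, every region reaches outside $\Delta$. For such
tangles, therefore, $C(N)$, $D$, and any saddle map between two of them depend only
on how the tangles pair the endpoints. Adding a small circle around $\tau$ adjoins
one variable:
\[
C(N\sqcup\bigcirc)=C(N)\oplus C(N)\,\xi_\tau .
\]
If this circle is split off from the region at $\alpha$, or merged back into it,
the saddle maps are
\begin{equation}\label{eq:circle}
u\mapsto u(\xi_\alpha+\xi_\tau),\qquad u+v\xi_\tau\mapsto u+v\xi_\alpha .
\end{equation}

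We use the standard fact that in an exact sequence of complexes which splits as a
sequence of graded modules, if one end is contractible then the middle is homotopy
equivalent to the other end.

\subsection{Invariance under the first Reidemeister move}
Let $N$ be the arc without its kink, and let $\alpha$ be the sector opposite $\tau$
at the crossing. Then $C(L,p)$ is the cone of the first map in \eqref{eq:circle} if
the crossing is negative, and of the second if it is positive. The first map is a
split injection and the second a split surjection, so the cone is equivalent to the
cokernel or the kernel respectively. Each of these is a copy of $C(N)$, generated by
$1$ or by $\xi_\alpha+\xi_\tau$, on which $\xi_\tau$ acts as $\xi_\alpha$. The
differential is thus $D+t\xi_\alpha$, and we have obtained $C(L',p)$ for a generic
weighting. The gradings agree: for the cokernel $|S|$ and $k$ are each larger by
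one than in $L'$, and for the kernel $k$, $j$ and $n_+$ are.

\subsection{Invariance under the second Reidemeister move}
We state the cancellation so that it will also serve for the third move. Suppose
the tangle in $\Delta$ has just two crossings $a$ and $b$, the corners of a bigon
$\tau$ of mass $t$, and that its smoothings are
\[
ab=00:\ N,\qquad 10:\ N\sqcup\bigcirc,\qquad 01:\ M,\qquad 11:\ N,
\]
where $M$ and $N$ have no closed components and the circle surrounds $\tau$. Let
$\alpha$ be the sector opposite $\tau$ at $a$, and let $g,g'$ be the sectors in the
other two quadrants at $a$. Write $s:C(N)\to C(M)$ for the saddle map, and use
subscripts to show in which summand of the complex $C$ an element lies.

\begin{lemma}\label{lem:bigon}
There is a contractible subcomplex $Y$ with $C=Y\oplus C(M)_{01}$ as graded
modules. For $u,v\in C(N)$, the projection $\pi:C\to C/Y=C(M)$ satisfies
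\[
\pi(u_{00})=0,\qquad \pi\big((u+v\xi_\tau)_{10}\big)=sv,\qquad \pi(v_{11})=t\,sv,
\]
and the differential of $C/Y$ is $D+t(\xi_\alpha+\xi_g+\xi_{g'})$.
\end{lemma}

\begin{pf}
Let $U=\{u_{00}+v_{10}\mid u,v\in C(N)\}$ and $Y=U+dU$. By \eqref{eq:circle},
modulo $U$,
\[
d(u_{00})\equiv(u\xi_\tau)_{10}+(su)_{01},\qquad
d(v_{10})\equiv t\,(v\xi_\tau)_{10}+v_{11}.
\]
So $d$ maps $U$ isomorphically onto $C/(U\oplus C(M)_{01})$, by
$(u,v)\mapsto(u+tv,v)$. Hence $C=U\oplus dU\oplus C(M)_{01}$ and $Y$ is
contractible. The two congruences also give the formulas for $\pi$. Finally, for
$w\in C(M)$ we have $d(w_{01})=(Dw+t\xi_\alpha w)_{01}+(s_aw)_{11}$. The last term
projects to $t\,ss_aw$, which is $t(\xi_g+\xi_{g'})w$ by Lemma
\ref{lem:saddle}(2).
\end{pf}

\noindent For the tangle $\sigma_1\sigma_1^{-1}$ the lemma applies with $N=e_1$ and
$M=1$. Then $C/Y$ is $C(L',p)$ with $t$ added to the masses at $\alpha$, $g$ and
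$g'$. The gradings agree because $|S|$ and $n_+$ are each larger by one than in
$L'$.

\subsection{Invariance under the third Reidemeister move}
Let $a,b,c$ be the crossings of $\sigma_1\sigma_2\sigma_1$, from bottom to top.
Call the left and right sectors $\ell$ and $r$. Call the bottom ones
$\alpha_1,\alpha_2$ and the top ones $\beta_1,\beta_2$, from left to right. We will
reduce $C(L,p)$ to a complex which is unchanged by a half-turn of $\Delta$.

The summands with the $1$-smoothing at $c$ form a subcomplex, that of the tangle
$\sigma_1\sigma_2e_1$. Lemma \ref{lem:bigon} applies to it with $N=e_1$,
$M=e_2e_1$, $\alpha=\alpha_1$ and $\{g,g'\}=\{\ell,\alpha_2\}$. The remaining
summands are those of $\sigma_1\sigma_2$, with $\tau$ joined to $\beta_1$. For
$ab=00,10,01,11$ they are $C(1)$, $C(e_1)$, $C(e_2)$, $C(e_1e_2)$, and the formulas
for $\pi$ show that $\pi s_c$ is, respectively,
\[
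0,\qquad\text{the saddle }e_1\to e_2e_1,\qquad\text{the saddle }e_2\to e_2e_1,
\qquad t\theta .
\]
Here $\theta$ is the composite of saddle maps $e_1e_2\to e_1\to e_2e_1$. Put
$D_1=D+t\xi_{\beta_1}$. Then $C(L,p)$ is homotopy equivalent to its quotient by
$Y$, which is
\[
K:\qquad C(1)\longrightarrow C(e_1)\oplus C(e_2)\longrightarrow
C(e_1e_2)\oplus C(e_2e_1).
\]
The differential of $K$ is the sum of
\begin{enumerate}
\item $D_1$ on each summand, and the six saddle maps along the arrows;
\item $t(\xi_{\alpha_1}+\xi_{\alpha_2}+\xi_{\beta_1}+\xi_\ell)$ on $C(e_2e_1)$;
\item $t\theta:C(e_1e_2)\to C(e_2e_1)$.
\end{enumerate}

The half-turn exchanges $e_1$ and $e_2$ and fixes $1$, $e_1e_2$ and $e_2e_1$. It
therefore preserves the description in (1). It preserves (2), because $e_2e_1$ cuts
$\Delta$ into four parts, containing the sectors $\{\alpha_1,r\}$, $\{\alpha_2\}$,
$\{\beta_1\}$ and $\{\ell,\beta_2\}$, and (2) is $t$ times the sum over all four.
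It preserves (3), because $\theta$ is also the composite
$e_1e_2\to e_2\to e_2e_1$. Indeed, the two composites are the two ways of changing
$abc=110$ into $011$, so they agree by Lemma \ref{lem:saddle}(1).

Now the half-turn carries $\sigma_1\sigma_2\sigma_1$ to $\sigma_2\sigma_1\sigma_2$,
and $\beta_1$ to $\alpha_2$. In $L'$ add $t$ to the masses at $\beta_1$ and
$\alpha_2$, so that $D$ becomes $D'=D_1+t\xi_{\alpha_2}$. The same calculation,
turned upside down, reduces $C(L',p)$ to $K$, since $D'+t\xi_{\alpha_2}=D_1$.
Corresponding summands have the same $|S|$, and $n_+(L)=n_+(L')$, so the gradings
agree. This completes the proof of Theorem \ref{thm:twisted}. $\Diamond$

\section{The spanning tree deformation}\label{sec:tree}

\begin{pf}[Proof of Theorem \ref{thm:tree}]
Filter $C(L,p)\otimes F$ by $|S|$, and consider the spectral sequence of this
finite filtration. Its first differential $d_0$ is multiplication by
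$\omega=\sum_\rho[\rho]\xi_\rho$. If $L_S$ has more than one circle, it has a
non-root region $\rho$, and $[\rho]\ne0$ by genericity. Then $[\rho]^{-1}$ times
differentiation in $\xi_\rho$ contracts that summand. Hence $E^1$ has as a basis
the elements $1_T\in A(L_T)$ with $T\in O(L)$.

The element $1_T$ has filtration level $|T|$ and grading $|T|-n_+(L)$. Since $d_r$
raises the level by $r$ and the grading by $2$, only $d_2$ can be non-zero for
$r\geq1$. So the homology of $C(L,p)\otimes F$ is isomorphic to that of
$(E^2,d_2)$, and $E^2=E^1$.

For $c\notin T$ the saddle at $c$ cuts a root region into a root and $B(T,c)$.
Therefore $s_c1_T=\xi_{B(T,c)}=\omega\cdot[B(T,c)]^{-1}1_{T\cup c}$, and
\[
d\Big(1_T+\sum_{c\notin T}\frac{1_{T\cup c}}{[B(T,c)]}\Big)
=\sum_{c\notin T}\ \sum_{c'\notin T\cup c}\frac{s_{c'}1_{T\cup c}}{[B(T,c)]}.
\]
The right side represents $d_21_T$. When $T'=T\cup\{c,c'\}$ lies in $O(L)$, the
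saddle at $c'$ is a merge and $s_{c'}1_{T\cup c}=1_{T'}$. The other terms lie in
contractible summands. Thus $d_2$ is given by \eqref{eq:tree}, with the areas of
the chosen weighting.

The coefficients of $\partial$ lie in the field $\F_2(x_f\mid f\text{ not a root})$.
By genericity $x_f\mapsto[f]$ embeds this field in $F$, and the embedding carries
$\partial$ to $d_2$. Field extensions preserve vanishing and ranks of matrices, so
$\partial^2=0$ and the dimensions agree.
\end{pf}

\noindent The isomorphism $\phi$ of section \ref{sec:point} preserves the
filtration and fixes every $1_T$. For the weighting used there, the spanning tree
complex itself is therefore the same for all marked points.

\end{document}
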